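\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{sub}{}[section]
\newtheorem{subsub}{}[sub]

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\kd}{{\mathcal D}}
\newcommand{\kh}{{\mathcal H}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\ko}{{\mathcal O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\def\gb#1#2{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title[Kac polynomials of posets]{Kac polynomials of partially ordered sets and
planar configurations of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of V.~Kac, the absolutely indecomposable representations of a quiver
of given dimension over $\F_q$ are counted by a polynomial in $q$. We answer the
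question whether this holds for representations of finite partially ordered sets.
It holds for all series--parallel posets. It fails for posets of order dimension
two, where the number of points of an elliptic curve appears. The counting
functions of the posets of height two generate those of all schemes of finite type
over $\Z$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P$ be a finite partially ordered set (a poset). A {\em representation} of $P$
over a field is a finite dimensional vector space $V$ with subspaces $V_p$,
$p\in P$, such that $V_p\subset V_{p'}$ for $p\leq p'$. Its {\em dimension vector}
is $(n,d)$, where $n=\dim V$ and $d=(\dim V_p)_{p\in P}$. Let $A_{P,n,d}(q)$ be the
number of isomorphism classes of absolutely indecomposable representations of
dimension vector $(n,d)$ over $\F_q$. We call $A_{P,n,d}$ a {\em Kac function}
of $P$.

\begin{sub}{\sc Kac's theorem and posets}\rm\\
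For quivers the corresponding functions are polynomials with integer coefficients.
This is due to V.~Kac, \cite{kac}. A generating series was found by J.~Hua,
\cite{hua}, and the coefficients are non--negative by \cite{hlrv}. These results
apply to disjoint unions of chains, which correspond to star shaped quivers.
Polynomiality is also known for canonical algebras, \cite{ps}.

The representations of general posets were introduced by L.A.~Nazarova and
A.V.~Roiter, \cite{nr}, and their theory runs parallel to that of quivers in many
respects. Yu.A.~Drozd proved the analogue of Gabriel's theorem in \cite{drozd}, and
the dimensions with only finitely many isomorphism classes were characterized for
arbitrary posets in \cite{dk}. This leads to the question whether Kac's
polynomiality theorem extends to posets. We know of no earlier answer.
\end{sub}

\begin{sub}{\sc The main idea}\rm\\
The Kac functions can be read off from the numbers of representations endowed with
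a nilpotent endomorphism $t$. If we add isolated elements to $P$ and interpolate,
we can prescribe the Jordan type of $t$. We are then counting configurations of
submodules in a given $\F_q[[t]]$--module.

Multiplication by high powers of $t$ makes any two lattices comparable. For this
reason every planar graph of lattices with prescribed relative positions can be
coded by a poset of order dimension two. Next, a local identity expresses certain
crossings as linear combinations of planar pictures. With these crossings a spiral
can be drawn whose monodromy $g$ is an arbitrary element of $\PGL_3$. The condition
that three points $p,gp,g^8p$ are collinear defines an elliptic curve.
\end{sub}

\begin{sub}{\sc Results on Kac functions}\label{results}\rm\\
A poset is {\em series--parallel} if it is built from one element posets by disjoint
unions and ordinal sums. Equivalently, it contains no four elements whose only
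relations are $a<c$, $b<c$, $b<e$, see \cite{vtl}.
\end{sub}

\begin{subsub}\label{thA}{\bf Theorem:} Let $P$ be series--parallel. Then for every
$(n,d)$ there is a polynomial in $\Z[q]$ whose value at each prime power $q$ is
$A_{P,n,d}(q)$. The set of dimension vectors of the indecomposable representations
of $P$ is the same over all algebraically closed fields.
\end{subsub}

In the other statements two functions on the set of prime powers are identified if
they agree for all large $q$. The functions with rational values then form a
$\Q(q)$--algebra. For a class $\kc$ of posets let $\kk(\kc)$ be the subalgebra
generated by the functions $q\mapsto A_{P,n,d}(q^m)$, where $P\in\kc$ and $m\geq1$.
A function is {\em quasi--polynomial} (resp.\ {\em quasi--rational}) if, for some
modulus, it is given by a polynomial (resp.\ a rational function) on each residue
class.

Let $\kd$ be the class of posets of {\em order dimension at most two}, i.e.\ whose
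order is the intersection of two total orders. It contains the series--parallel
posets. Our main result is

\begin{subsub}\label{thB}{\bf Theorem:} The algebra $\kk(\kd)$ contains the function
$\#C(\F_q)$, where $C$ is the affine curve of genus one
\[ z^2+6yz+4z+y^3+6y^2+5y+1=0,\qquad z\neq0 . \]
There is a poset of order dimension two with a Kac function which is not
quasi--polynomial.
\end{subsub}

If the order dimension is not bounded, the same interpolation can be combined with
the universality theorem of N.~Mn\"ev. Let $\kh$ be the class of posets of
{\em height at most two}, i.e.\ without chains of three elements.

\begin{subsub}\label{thC}{\bf Theorem:} The algebra $\kk(\kh)$ contains $\#X(\F_q)$
for every scheme $X$ of finite type over $\Z$.
\end{subsub}

\begin{sub}{\sc Planar configurations of lattices}\rm\\
The spaces of maps from a planar graph to an affine building, with prescribed
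distances along the edges, were studied by B.~Fontaine, J.~Kamnitzer and
G.~Kuperberg in \cite{fkk}. In type $A$ their points are counted by Hall
polynomials when the graph is a triangle. The proof of theorem \ref{thB} also gives
\end{sub}

\begin{subsub}\label{thD}{\bf Theorem:} There is a connected planar graph, with edges
labelled by relative positions of lattices in $\F_q((t))^5$, whose number of based
configurations is not quasi--polynomial in $q$.
\end{subsub}

\begin{sub}{\sc Open problems}\rm\\
Our results do not give the exact list of the posets with polynomial Kac functions.
The poset of theorem \ref{thB} is only located in a finite family of large posets.
We have not decided whether the polynomials of theorem \ref{thA} have non--negative
coefficients, nor whether the set of dimension vectors of indecomposable
representations of a general poset can depend on the characteristic. Finally, one
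may count by the coordinate vectors of \cite{drozd} instead of dimension vectors.
Our proof of theorem \ref{thB} does not cover this variant.
\end{sub}

\begin{sub}{\sc Organization of the paper}\rm\\
Section 2 relates the Kac functions to configurations of submodules. Theorems
\ref{thA} and \ref{thC} are derived from this in sections 3 and 4.

In section 5 planar graphs of lattices are coded by posets, and in section 6 we show
how crossings are removed. Section 7 contains the spiral and the proofs of theorems
\ref{thB} and \ref{thD}.

Two small examples are given in section 8.
\end{sub}

\section{Kac functions and nilpotent endomorphisms}

\begin{sub}{\sc Modules of finite length}\label{modules}\rm

Let $\ko=\F_q[[t]]$. For a partition $\lambda$, with conjugate partition $\lambda'$,
let $M_\lambda=\bigoplus_i\ko/t^{\lambda_i}\ko$ be the module of {\em type}
$\lambda$. We use the following classical facts, see \cite{mac}, chapter II, and
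\cite{butler}.
\begin{enumerate}
\item[(1)] The order $a_\lambda$ of $\Aut(M_\lambda)$ is a polynomial in $q$, which
is a product of a power of $q$ and of factors $q^i-1$.
\item[(2)] The number $g^\lambda_{\nu\mu}$ of submodules of $M_\lambda$ of type $\mu$
with quotient of type $\nu$ is a polynomial in $\Z[q]$.
\item[(3)] The module $M_\lambda$ has submodules of type $\mu$ if and only if
$\mu'_i\leq\lambda'_i$ for all $i$. Their number is then a monic polynomial of degree
$\sum_i\mu'_i(\lambda'_i-\mu'_i)$.
\end{enumerate}

Let $f_{P,d}(\lambda)$ be the number of families $(V_p)_{p\in P}$ of submodules of
$M_\lambda$ with $\dim V_p=d_p$ and $V_p\subset V_{p'}$ for $p\leq p'$. This is a
function of $q$, and it is zero if some $d_p$ is negative. The number of submodules
of dimension $e$ of $M_\lambda$ is denoted by $\sigma_e(\lambda)\in\Z[q]$.
\end{sub}

\begin{sub}{\sc The generating series}\rm

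The next formula is that of \cite{hua}, in the form with nilpotent endomorphisms used
in \cite{schiff}. We recall its proof. For a dimension vector $\alpha=(n,d)$ let
$X^\alpha$ be the corresponding monomial in $|P|+1$ variables.
\end{sub}

\begin{subsub}\label{series}{\bf Proposition:} For every poset $P$ and every prime
power $q$
\[
\sum_{\alpha=(n,d)}X^\alpha\sum_{|\lambda|=n}\frac{f_{P,d}(\lambda)}{a_\lambda}
\ =\ \exp\Big(\sum_{\alpha\neq0}\ \sum_{m\geq1}
\frac{A_{P,\alpha}(q^m)}{m(q^m-1)}X^{m\alpha}\Big).
\]
\end{subsub}

\begin{proof}
The coefficient of $X^\alpha$ on the left is the number of representations of
dimension vector $\alpha$ on $\F_q^n$ endowed with a nilpotent endomorphism, divided
by $|\GL_n(\F_q)|$. It is therefore the sum, over the isomorphism classes of
representations $M$, of the ratio between the numbers of nilpotent and of invertible
elements of $\End(M)$.

This ratio does not change when $\End(M)$ is divided by its radical. Write
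$M=\bigoplus M_i^{m_i}$ with pairwise non--isomorphic indecomposables $M_i$, and let
$\F_{q^{s_i}}$ be the residue field of $\End(M_i)$. The quotient is the product of
the algebras of $m_i\times m_i$ matrices over $\F_{q^{s_i}}$. There are $Q^{m^2-m}$
nilpotent $m\times m$ matrices over $\F_Q$, and by Euler's identity
\[
\sum_{m\geq0}\frac{Q^{m^2-m}}{|\GL_m(\F_Q)|}\,T^m=\prod_{i\geq1}(1-Q^{-i}T)^{-1}
=\exp\Big(\sum_{l\geq1}\frac{T^l}{l(Q^l-1)}\Big).
\]
So the left hand side is a product of such series, one for each indecomposable.

Let $o_{\alpha,s}$ be the number of Frobenius orbits of length $s$ in the set of
isomorphism classes of indecomposables of dimension vector $\alpha$ over
$\overline\F_q$. By Galois descent and Lang's theorem (cf.\ \cite{kac}) these orbits
correspond to the indecomposables over $\F_q$ of dimension vector $s\alpha$ with
residue field $\F_{q^s}$, and $A_{P,\alpha}(q^m)=\sum_{s|m}s\,o_{\alpha,s}$. The
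logarithm of the left hand side is
\[ \sum_{\alpha,s,l}\frac{o_{\alpha,s}X^{sl\alpha}}{l(q^{sl}-1)}, \]
and it remains to collect the terms with $sl=m$.
\end{proof}

\begin{sub}{\sc Separation of Jordan types}\rm

We isolate a single term of a sum by adding free elements and interpolating. This
device is familiar from \cite{bb}. Here it rests on the following lemma.
\end{sub}

\begin{subsub}\label{separ}{\bf Lemma:} For every partition $\lambda$ of $n$ there is
a polynomial $\Theta_\lambda$ in $\Q(q)[T_0,\ldots,T_n]$ such that, for all partitions
$\mu$ of $n$,
\[
\Theta_\lambda(\sigma_0(\mu),\ldots,\sigma_n(\mu))=
\begin{cases}1&\text{if }\mu=\lambda,\\0&\text{otherwise.}\end{cases}
\]
\end{subsub}

\begin{proof}
By Lagrange interpolation over the field $\Q(q)$, it is enough to show that the
polynomials $\sigma_e(\lambda)$ determine $\lambda$. Let $G(\lambda)$ be the multiset
of $n$ integers which is the union of the strings
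\[ \lambda'_i-1,\ \lambda'_i-3,\ \ldots,\ 1-\lambda'_i . \]
The sum of the first $m$ terms of the $i$--th string is $m(\lambda'_i-m)$. By
\ref{modules}\,(3), the degree of $\sigma_e(\lambda)$ is thus at most the sum of the
$e$ largest elements of $G(\lambda)$.

Choose these $e$ elements, preferring the smaller index $i$ in case of equality. The
numbers of elements taken from the successive strings are weakly decreasing, so they
form a partition $\mu'$. Hence the bound is attained, and the degrees of the
$\sigma_e(\lambda)$ determine $G(\lambda)$. The largest element of $G(\lambda)$ gives
$\lambda'_1$. After removing the first string we find $\lambda'_2$, and so on.
\end{proof}

\begin{subsub}\label{extract}{\bf Proposition:} Let $\kc$ be a class of posets which
is closed under adding an isolated element. Then $f_{P,d}(\lambda)\in\kk(\kc)$ for
all $P\in\kc$ and all $d,\lambda$. This applies to $\kd$ and to $\kh$.
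\end{subsub}

\begin{proof}
Let $n=|\lambda|$. Add to $P$ isolated elements with dimensions $e_1,\ldots,e_s$,
where $s\geq0$. Proposition \ref{series} for the enlarged poset shows that
\[
\sum_{|\mu|=n}\frac{f_{P,d}(\mu)}{a_\mu}\,\sigma_{e_1}(\mu)\cdots\sigma_{e_s}(\mu)
\ \in\ \kk(\kc).
\]
The linear combination of these functions prescribed by $\Theta_\lambda$ is
$f_{P,d}(\lambda)/a_\lambda$.

The class $\kh$ clearly satisfies the hypothesis. For $\kd$, put the new element
first in one of the two total orders and last in the other.
\end{proof}

\section{Series--parallel posets}

\begin{sub}\label{sp}{\bf Lemma:} If $P$ is series--parallel, each $f_{P,d}(\lambda)$
is given for all $q$ by a polynomial in $\Z[q]$.
\end{sub}

\begin{proof}
We use induction on $|P|$. For one element we get the polynomials
$\sigma_e(\lambda)$. For a disjoint union the functions are multiplied.

Let now $P$ be the ordinal sum in which $P'$ lies below $P''$, and write
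$d=(d',d'')$. Let $f^\circ_{P',d'}(\mu)$ be the number of those families counted by
$f_{P',d'}(\mu)$ whose sum is $M_\mu$. Sorting the families by their sum gives
\[
f_{P',d'}(\lambda)=f^\circ_{P',d'}(\lambda)+
\sum_{|\mu|<|\lambda|}\ \sum_\nu g^\lambda_{\nu\mu}\,f^\circ_{P',d'}(\mu).
\]
By induction on $|\lambda|$ we obtain $f^\circ_{P',d'}(\lambda)\in\Z[q]$.

A family indexed by $P$ consists of a family indexed by $P'$, with sum $W$ say, and of
a family of submodules of $M_\lambda/W$ indexed by $P''$. Therefore
\[
f_{P,d}(\lambda)=\sum_{\mu,\nu}g^\lambda_{\nu\mu}\,f^\circ_{P',d'}(\mu)\,
f_{P'',\,d''-|\mu|}(\nu),
\]
where $|\mu|$ is subtracted from each entry of $d''$. This lies in $\Z[q]$.
\end{proof}

\begin{sub}{\sc Proof of theorem \ref{thA}}\rm

By lemma \ref{sp} and \ref{modules}\,(1), the left hand side of \ref{series} is a
series $S$ whose coefficients are rational functions without poles at prime powers.
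Solving for the $A_{P,\alpha}$ by induction on $\alpha$, we see that each of them is
given at all prime powers by a rational function, and that \ref{series} holds
identically in $q$. A rational function over $\Q$ with integer values at infinitely
many integers is a polynomial. So $A_{P,\alpha}\in\Q[q]$.

The coefficients of $S$ have expansions in $\Z((q^{-1}))$. Hence, again by induction
on $\alpha$, there is a factorization
\[ S=\prod_{\alpha\neq0}\prod_{j\in\Z}(1-q^jX^\alpha)^{-m_{\alpha,j}} \]
with integers $m_{\alpha,j}$ which, for fixed $\alpha$, vanish for large $j$.
Comparing logarithms gives $A_{P,\alpha}=(q-1)\sum_jm_{\alpha,j}q^j$. Thus
$A_{P,\alpha}\in\Z[q]$.

An indecomposable representation of dimension vector $\alpha$ exists over
$\overline\F_p$ if and only if this polynomial is not zero. This does not depend on
$p$. The absolutely indecomposable representations form a constructible subset of a
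product of Grassmannians over $\Z$. By Chevalley's theorem the answer is therefore the
same over every algebraically closed field.\qed
\end{sub}

\section{Posets of height two}

\begin{sub}{\sc Realizations of matroids}\label{mnev}\rm

Let $\rho$ be the rank function of a matroid on a finite set $J$, and let $n\geq0$.
Let $X_{\rho,n}(q)$ be the number of families $(v_j)_{j\in J}$ of vectors in $\F_q^n$
such that $(v_j)_{j\in S}$ has rank $\rho(S)$ for every $S\subset J$. We use the
theorem of Mn\"ev \cite{mnev} and Sturmfels in the form established by P.~Belkale and
P.~Brosnan in \cite{bb}:

{\em For every scheme $X$ of finite type over $\Z$, the function $\#X(\F_q)$ is a
$\Q(q)$--linear combination of finitely many functions $X_{\rho,n}$.}
\end{sub}

\begin{sub}{\sc Proof of theorem \ref{thC}}\rm

Fix $J$, $n$ and numbers $d_j\in\{0,1\}$, $j\in J$. We consider the rank functions
$\rho$ with $\rho(\{j\})=d_j$ and $\rho(J)\leq n$. Put
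$Y_\rho=X_{\rho,n}/(q-1)^{\sum d_j}$. This is the number of families of subspaces of
$\F_q^n$ of dimensions $d_j$ with rank function $\rho$.

Let $P\in\kh$ be the disjoint union of the set $J$ and the set of its subsets, the only
relations being $j<S$ for $j\in S$. Given $\rho$, put $d_S=\rho(S)$. Every subspace of
$M_{(1^n)}$ is a submodule, so
\[
f_{P,d}(1^n)=\sum_{\rho'\leq\rho}Y_{\rho'}\prod_{S\subset J}
\gb{n-\rho'(S)}{\rho(S)-\rho'(S)},
\]
where the brackets are Gaussian binomial coefficients. The coefficient of $Y_\rho$
is $1$. Proposition \ref{extract} and induction on $\sum_S\rho(S)$ give
$Y_\rho\in\kk(\kh)$. The theorem now follows from \ref{mnev}.\qed
\end{sub}

\section{Planar graphs of lattices}

\begin{sub}{\sc Configurations}\rm

A {\em lattice} is a free $\ko$--submodule of rank $r$ of $\F_q((t))^r$. Given
lattices $\Lambda,\Lambda'$, there is a basis $(e_i)$ of $\Lambda$ such that
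$(t^{-\nu_i}e_i)$ is a basis of $\Lambda'$, for unique integers
$\nu_1\geq\cdots\geq\nu_r$. We call $\nu$ the {\em relative position} of the pair. If
$\Lambda\subset\Lambda'$, it is the type of $\Lambda'/\Lambda$.

A {\em labelled graph} $\Gamma$ is a finite connected graph without loops, with a base
vertex $o$, in which each edge prescribes a relative position for the ordered pair of
its ends. A {\em based configuration} is a family of lattices $\Lambda_v$, indexed by
the vertices, with these relative positions and with $\Lambda_o=\ko^r$. Since $\Gamma$
is connected, there is an integer $c\geq1$, independent of $q$, such that always
\begin{equation}\label{bound}
t^c\ko^r\subset\Lambda_v\subset t^{-c}\ko^r .
\end{equation}
So the number $Z_\Gamma(q)$ of based configurations is finite.
\end{sub}

\begin{sub}{\sc Two results on planar graphs}\label{graphs}\rm
\begin{enumerate}
\item[(1)] Let $oo'$ be an edge of a 2--connected graph. Then the vertices can be
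numbered so that $o$ is first, $o'$ is last, and every other vertex has both an earlier
and a later neighbour, \cite{lec}.
\item[(2)] Let an acyclic directed graph be drawn in the plane, with exactly one source
and one sink, both on the outer face. Then the order defined by its directed paths has
order dimension at most two, \cite{kameda}; see also \cite{bfr}.
\end{enumerate}
\end{sub}

\begin{subsub}\label{planar}{\bf Proposition:} If $\Gamma$ is a planar labelled graph,
then $Z_\Gamma\in\kk(\kd)$.
\end{subsub}

\begin{proof}
We may assume that $Z_\Gamma(q)\neq0$ for some $q$. Parallel edges then impose the same
condition and can be merged. We may also assume that there are at least three vertices,
by attaching new vertices with the label $0$.

{\em Step 1}: Add unlabelled edges to obtain a plane triangulation. Choose an edge
$oo'$ and take a face containing it as the outer face. Number the vertices by
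$0,1,2,\ldots$ as in \ref{graphs}\,(1), and direct every edge towards its later end.
Let $P_0$ be the resulting poset.

Let $h(v)$ be $2c$ times the number of $v$, and let $m=h(o')+c$. For a based
configuration put $L_v=t^{-h(v)}\Lambda_v$. By (\ref{bound}) we have $L_v\subset L_w$
whenever $v$ precedes $w$, and $\ko^r\subset L_v\subset t^{-m}\ko^r$. The
$V_v=L_v/\ko^r$ thus form a family, indexed by $P_0$, of submodules of
\[ t^{-m}\ko^r/\ko^r\cong M_\lambda,\qquad\lambda=(m^r). \]
For a labelled edge $v\to w$ the type $\tau_{vw}$ of $V_w/V_v$ is obtained by adding
$h(w)-h(v)$ to each entry of the relative position of $(\Lambda_v,\Lambda_w)$. As
$\Gamma$ is connected and $V_o=0$, the dimensions $d_v=\dim V_v$ are determined by the
labels.

Conversely, a family counted by $f_{P_0,d}(\lambda)$, in which $V_w/V_v$ has type
$\tau_{vw}$ for each labelled edge, comes from a unique based configuration. By lemma
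\ref{separ} we get, for large $q$,
\[
Z_\Gamma(q)=\sum_{(V_v)}\ \prod_{v\to w\ {\rm labelled}}
\Theta_{\tau_{vw}}\big(\sigma_0(V_w/V_v),\sigma_1(V_w/V_v),\ldots\big),
\]
where the sum is over all the families counted by $f_{P_0,d}(\lambda)$.

{\em Step 2}: Expand the product into monomials. A factor $\sigma_e(V_w/V_v)$ is the
number of submodules $V_u$ of dimension $d_v+e$ between $V_v$ and $V_w$. For each
factor of a given monomial add a vertex $u$ with $d_u=d_v+e$ and a path
$v\to u\to w$, drawn close to the edge $v\to w$. The sum of the monomial over all
$(V_v)$ is then $f_{P,d}(\lambda)$, where $P$ is the poset of the enlarged graph.

This graph is plane and acyclic, with the single source $o$ and the single sink $o'$ on
its outer face. So $P\in\kd$ by \ref{graphs}\,(2), and proposition \ref{extract}
applies.
\end{proof}

\section{Removal of crossings}

From now on $r=5$.

\begin{sub}{\sc A local identity}\label{local}\rm

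Let $1\leq\gamma\leq4$. We write $\Lambda\prec_\gamma\Lambda'$ if
$\Lambda\subset\Lambda'\subset t^{-1}\Lambda$ and $\dim\Lambda'/\Lambda=\gamma$. This
prescribes the relative position, and
\begin{equation}\label{dual}
\Lambda\prec_\gamma\Lambda'\quad\Longleftrightarrow\quad
t\Lambda'\prec_{5-\gamma}\Lambda .
\end{equation}
Suppose that $\Lambda_i\prec_\gamma\Lambda'_j$ for all $i,j\in\{1,2\}$, and put
\[
a=\dim(\Lambda_1+\Lambda_2)/\Lambda_1,\qquad
b=\dim\Lambda'_1/(\Lambda'_1\cap\Lambda'_2).
\]
Both $\Lambda_i$ lie between $t\Lambda'_1$ and $\Lambda'_1$, so their relative position
is $(1^a,0^{5-2a},(-1)^a)$. In the same way $b$ gives the relative position of
$\Lambda'_1,\Lambda'_2$. In the next lemma, which resembles the square relation for webs
in \cite{kup}, the bracket $[\ ]$ is $1$ if the enclosed condition holds and $0$
otherwise.
\end{sub}

\begin{subsub}\label{uncross}{\bf Lemma:} If $\gamma=1$, then
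\[ [a=b=0]=1-[a=1]-[b=1]. \]
If $\gamma=2$, let $m$ be the number of lattices $\Lambda$ with
$\Lambda_i\prec_1\Lambda\prec_1\Lambda'_j$ for all $i,j$. Then
\[ q\,[a=b=0]=m-1+[a=2]+[b=2]. \]
\end{subsub}

\begin{proof}
Since $\Lambda_1+\Lambda_2\subset\Lambda'_1\cap\Lambda'_2$, we have $a+b\leq\gamma$.
This proves the first formula.

Let $\gamma=2$. If $a=b=0$, the lattices $\Lambda$ correspond to the lines of the plane
$\Lambda'_1/\Lambda_1$, and $m=q+1$. If $a=1$, the only such lattice is
$\Lambda_1+\Lambda_2$. If $b=1$, the only one is $\Lambda'_1\cap\Lambda'_2$. If $(a,b)$
is $(2,0)$ or $(0,2)$, then $m=0$. The second formula holds in each case.
\end{proof}

\begin{sub}{\sc Arrangements of arcs}\rm

An {\em arrangement} consists of the following data.
\begin{enumerate}
\item[(i)] Finitely many simple arcs in the plane, called {\em strings}, each with a
{\em weight} in $\{1,2,3,4\}$. Two strings meet only in finitely many transversal
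crossings at interior points, and only if their weights are different. No point lies on
three strings.
\item[(ii)] Finitely many pairwise disjoint arcs, called {\em ties}. A tie joins two
strings whose weights have the sum $5$. It meets the strings only in its end points,
which are not crossings.
\end{enumerate}
All arcs are piecewise smooth. A {\em realization} assigns to each string a subspace of
$\F_q^5$ whose dimension is the weight. The subspaces of two strings which cross must be
contained one in the other. The subspaces of two strings joined by a tie must be
complementary.
\end{sub}

\begin{subsub}\label{arr}{\bf Proposition:} The number of realizations of an arrangement
is a $\Z[q^{-1}]$--linear combination of functions $Z_\Gamma$ with $\Gamma$ planar. In
particular it lies in $\kk(\kd)$.
\end{subsub}

\begin{proof}
{\em Step 1}: The complement of the ties is connected. So we can add a string of weight
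$0$ which avoids the ties and the crossings and which crosses every other string.

Consider the assignments of lattices to the strings with the following properties. The
new string gets $\ko^5$. At each crossing $\Lambda\prec_\gamma\Lambda'$, where $\Lambda$
belongs to the string of smaller weight and $\gamma$ is the difference of the weights.
The crossings with the new string say that each lattice corresponds to a subspace of
$t^{-1}\ko^5/\ko^5$ of the right dimension. The other crossings give the required
inclusions. For such lattices, complementarity of two subspaces of dimensions $e$ and
$5-e$ is the relative position $(1^{5-e},(-1)^e)$. We impose it at the ties. These
assignments are then exactly the realizations.

{\em Step 2}: Cut the strings at the crossings into pieces, and assign a lattice to each
piece. One piece of the new string is chosen as base and gets $\ko^5$. At a crossing
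four pieces meet, with lattices $\Lambda_1,\Lambda'_1,\Lambda_2,\Lambda'_2$ in cyclic
order. The number of realizations is the sum, over all assignments satisfying the
conditions at the ties, of the product over the crossings of the factors
\[
[\Lambda_1=\Lambda_2]\,[\Lambda'_1=\Lambda'_2]\,
\prod_{i,j}[\Lambda_i\prec_\gamma\Lambda'_j].
\]
Replace $[\Lambda_1=\Lambda_2][\Lambda'_1=\Lambda'_2]$ by the expression given in lemma
\ref{uncross}. If $\gamma\geq3$, the lemma is applied to the pairs
$t\Lambda'_1,t\Lambda'_2$ and $\Lambda_1,\Lambda_2$, using (\ref{dual}). The factor $t$
only shifts the relative positions.

{\em Step 3}: Expand the product. At each crossing, a given term prescribes the relative
positions along the four sides of a quadrilateral. In addition it has at most one of
the following: a prescribed relative position along one diagonal, or a further lattice
with prescribed positions relative to the four corners.

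Draw these edges in a small disc around the crossing. Keep the ties as edges, and
contract to a point the part of each piece outside the discs. The result is a planar
labelled graph $\Gamma$. It is connected, because the new string crosses all the others
and the quadrilaterals are always present. The term under consideration sums to
$Z_\Gamma(q)$, multiplied by a sign and a power of $q^{-1}$. The last assertion follows
from proposition \ref{planar}.
\end{proof}

\section{Construction of an elliptic curve}

\begin{sub}{\sc The spiral}\label{spiral}\rm

We identify the plane with ${\mathbb C}$. For $0\leq j\leq5$ let $\zeta_j$ be the
segment of the ray of argument $\pi j/3$ between the radii $\frac12$ and $10$. It has
weight $3$ for even $j$ and weight $2$ for odd $j$. The index $j$ is read modulo $6$.

Consider the spiral
\[ s\mapsto(1+s)e^{2\pi\sqrt{-1}\,s},\qquad -\tfrac1{12}\leq s\leq8+\tfrac1{12}. \]
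Divide it into the arcs $\eta_i$, $0\leq i\leq48$, given by
$|s-\frac i6|\leq\frac1{12}$. Modify their ends slightly, so that consecutive arcs cross
once. The weight of $\eta_i$ is $1$ for even $i$ and $3$ for odd $i$. Among the six
segments, $\eta_i$ crosses only $\zeta_i$.

Now prolong $\zeta_3$ at both ends.
\begin{itemize}
\item From its inner end it passes through the disc of radius $\frac12$, crosses
$\zeta_0$ at radius $\frac34$, and runs closely along $\zeta_0$ up to radius $\frac52$.
On the way it crosses $\eta_0$ and $\eta_6$.
\item From its outer end it goes out to radius $11$, follows this circle towards
argument $0$, and runs closely along $\zeta_0$ down to radius $\frac{17}2$. On the way
it crosses $\eta_{48}$.
\end{itemize}
Finally, for each $j$, join $\zeta_j$ to $\zeta_{j+1}$ by a tie which runs between the
fourth and the fifth turn of the spiral. We choose the six ties disjoint.

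This is an arrangement. Let $N(q)$ be the number of its realizations. Write
$R=\F_q^5$, and let $W_j$ and $Y_i$ be the subspaces assigned to $\zeta_j$ and $\eta_i$.
We put $B=W_0$ and $H=W_3$. The conditions are
\begin{enumerate}
\item[(a)] $H\subset B$, and $W_j\oplus W_{j+1}=R$ for all $j$;
\item[(b)] $Y_i\subset W_i$ for even $i$, and $Y_{i-1}+W_i+Y_{i+1}\subset Y_i$ for odd
$i$;
\item[(c)] the lines $Y_0$, $Y_6$ and $Y_{48}$ lie in $H$.
\end{enumerate}
\end{sub}

\begin{sub}{\sc The monodromy}\label{monodromy}\rm

Let the $W_j$ satisfy (a). For odd $i$, condition (b) forces $Y_i=Y_{i-1}\oplus W_i$
and $Y_{i+1}=Y_i\cap W_{i+1}$. So $Y_{i+1}$ is the image of $Y_{i-1}$ under the
projection $W_{i-1}\to W_{i+1}$ along $W_i$, which is an isomorphism. Let
$g\in\PGL(B)$ be the class of the composition
\[ B=W_0\longrightarrow W_2\longrightarrow W_4\longrightarrow W_0=B \]
of these projections. The families $(Y_i)$ satisfying (b) then correspond to the lines
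$p=Y_0$ of $B$, and $Y_{6i}=g^ip$. Condition (c) becomes
\begin{equation}\label{coll}
p,\ gp,\ g^8p\ \subset\ H .
\end{equation}
We denote by
\[ \kappa=\frac{|\PGL_3(\F_q)|}{q^2+q+1}=q^3(q-1)^2(q+1) \]
the order of the stabilizer in $\PGL(B)$ of a line or of a plane.
\end{sub}

\begin{subsub}\label{weights}{\bf Lemma:} Fix $H\subset B$ and $g\in\PGL(B)$. The number
of quadruples $(W_1,W_2,W_4,W_5)$ which satisfy {\rm(a)} and have monodromy $g$ is
\[ q^8\kappa\,q^2\quad\text{if }gH=H,\qquad\qquad
q^8\kappa\,(q^2-q)\quad\text{if }gH\neq H. \]
\end{subsub}

\begin{proof}
Let $\Phi$ be the set of isomorphisms $\varphi:B\to R/H$, taken up to scalars, for which
the line $\varphi^{-1}(B/H)$ is not contained in $H$.

Let $W_1$ be a complement of $B$. The complements $W_2$ of $W_1$ are the graphs of the
linear maps $\beta:B\to W_1$, and $W_2\cap H=0$ means that $\beta|_H$ is bijective. The
composition $\varphi:B\to W_2\to R/H$ is $x\mapsto x+\beta(x)\bmod H$. It maps $H$ onto
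the image of $W_1$, which is complementary to $B/H$. It induces the identity from $B/H$
to $(R/H)/\varphi(H)\cong B/H$.

Conversely, every class in $\Phi$ has exactly one representative $\varphi$ which induces
the identity in this sense. There are $q^4$ subspaces $W_1$ which map isomorphically
onto $\varphi(H)$. Each of them is a complement of $B$ and determines $\beta$. So every
element of $\Phi$ comes from exactly $q^4$ pairs $(W_1,W_2)$.

In the same way $(W_5,W_4)$ defines $\varphi'\in\Phi$, and
$g=\varphi'^{-1}\varphi$. It remains to count the $\varphi\in\Phi$ with
$\varphi g^{-1}\in\Phi$. The condition is that the line $u=\varphi^{-1}(B/H)$ lies
neither in $H$ nor in $g^{-1}H$. There are $q^2$ such lines if $gH=H$, and $q^2-q$
otherwise. Each line $u$ arises from $\kappa$ classes $\varphi$.
\end{proof}

\begin{subsub}\label{count}{\bf Proposition:} For all prime powers $q$
\[
N(q)=\gb53\gb32\,q^8\kappa^2\,
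\Big(q^2(q+1)+(q^2-q)\big(q+1+\#C(\F_q)\big)\Big).
\]
\end{subsub}

\begin{proof}
The two Gaussian coefficients count the flags $H\subset B$. We fix such a flag and count
the pairs $(g,p)$ satisfying (\ref{coll}).

{\em Case 1: $gH=H$.} Every line $p\subset H$ is allowed. This gives $(q+1)\kappa$
pairs.

{\em Case 2: $gH\neq H$ and $gp=p$.} There are $q+1$ lines $p$, and for each of them
$\kappa-\kappa/(q+1)$ elements $g$. This gives $q\kappa$ pairs.

{\em Case 3: $gH\neq H$ and $gp\neq p$.} Choose a generator $v$ of each line
$p\subset H$. We count the lifts of $g$ to $\GL(B)$, also written $g$, and divide by
$q-1$. The vectors $v,gv$ span $H$, and $v,gv,g^2v$ form a basis of $B$. The number of
choices for $p$, $gv$ and $g^2v$ is $(q+1)(q^2-q)(q^3-q^2)=\kappa$. Then $g$ is
determined by
\[ g^3v=x\,g^2v+y\,gv+z\,v,\qquad z\neq0. \]
Let $c_i$ be the coefficient of $g^2v$ in $g^iv$. We have $c_0=c_1=0$, $c_2=1$ and
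$c_i=xc_{i-1}+yc_{i-2}+zc_{i-3}$. Hence
\[
\begin{array}{l}
c_3=x,\qquad c_4=x^2+y,\qquad c_5=x^3+2xy+z,\\[.5ex]
c_6=x^4+3x^2y+y^2+2xz,\\[.5ex]
c_7=x^5+4x^3y+3xy^2+3x^2z+2yz,\\[.5ex]
c_8=x^6+5x^4y+6x^2y^2+y^3+4x^3z+6xyz+z^2 .
\end{array}
\]
Condition (\ref{coll}) is $c_8=0$. For $x=0$ it has $q-1$ solutions with $z\neq0$. For
$x\neq0$ it says that $(y/x^2,z/x^3)$ lies on $C$. So case 3 gives
$\kappa\,(1+\#C(\F_q))$ pairs.

The formula follows when the three cases are weighted according to lemma \ref{weights}.
\end{proof}

\begin{sub}{\sc Proof of theorems \ref{thB} and \ref{thD}}\rm

By proposition \ref{arr} we have $N\in\kk(\kd)$. Proposition \ref{count} then gives
$\#C(\F_q)\in\kk(\kd)$.

We claim that $\#C(\F_q)$ is not quasi--rational. The substitution $u=-y-1$,
$w=z+3y+2$ transforms the equation of $C$ into
\[ E:\quad w^2=u(u^2+6u+2). \]
This is an elliptic curve with good reduction at $3$, and $C$ is obtained from it by
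removing at most four points. Put $b_m=3^m+1-\#E(\F_{3^m})$. By the theorem of Hasse,
$|b_m|\leq2\cdot3^{m/2}$ and $b_{2m}=b_m^2-2\cdot3^m$. So on the powers of $3$ the
function $q-\#C(\F_q)$ is $O(\sqrt q)$ and unbounded. But a rational function which is
$O(\sqrt q)$ on an infinite set of positive integers has degree at most $0$. Applying
this to each of finitely many residue classes proves the claim.

The quasi--rational functions form a $\Q(q)$--algebra which is stable under the
substitutions $q\mapsto q^m$. Therefore some poset in $\kd$ has a Kac function which is
not quasi--polynomial. By theorem \ref{thA} it is not a chain, so its order dimension is
two. This proves theorem \ref{thB}.

The function $N$ is not quasi--rational either. Hence one of the functions $Z_\Gamma$
provided by proposition \ref{arr} is not quasi--polynomial, which is theorem
\ref{thD}.\qed
\end{sub}

\section{Examples}

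In both examples $n=3$, and we speak of points and lines of the projective plane.

\begin{sub}{\sc A Kac polynomial which is not monic}\rm

The non--zero Kac polynomials of quivers are monic, \cite{kac}. This does not extend to
the polynomials of theorem \ref{thA}. Let $P$ consist of two elements lying below two
others, together with two isolated elements. We choose the dimensions so that a
representation consists of points $p_1,p_2$ lying on both of the lines $l_1,l_2$, a point
$x$ and a line $m$. Necessarily $p_1=p_2$ or $l_1=l_2$.

Let $p_1=p_2=p$. If $p\in m$, $x\in m$ or $x=p$, then $p$ splits off as a direct summand.
Suppose that none of these holds. If at most two of the lines $l_1,l_2,px$ are distinct,
then $px$ splits off, with a suitable point of $m$ as complement. If they are distinct,
the points $p$, $l_1\cap m$, $l_2\cap m$, $x$ form a projective frame. This gives exactly
one absolutely indecomposable representation, and it has $l_1\neq l_2$.

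The case $l_1=l_2$ is dual. Hence $A_{P,3,d}(q)=2$.
\end{sub}

\begin{sub}{\sc Dependence on the characteristic}\rm

For a quiver, the existence of a representation of given dimension vector with only scalar
endomorphisms does not depend on the algebraically closed base field, see \cite{cb}. Let
$P$ be the incidence poset of the seven points and the seven lines of the Fano plane, with
dimensions $1$ and $2$. In characteristic $2$ the standard representation has only scalar
endomorphisms.

In any representation of this dimension vector, the set of points and lines is closed under
joining two distinct points and intersecting two distinct lines. If it contains four points
in general position, it is a projective plane with at most seven points, and the
characteristic is $2$. Otherwise it is a degenerate plane, see \cite{hall}. There are then
a point $p$ and a line $l$ such that all its points other than $p$ lie on $l$ and all its
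lines other than $l$ pass through $p$. A linear map with kernel $l$ and image $p$ is a
non--scalar endomorphism. So a representation with only scalar endomorphisms exists exactly
in characteristic $2$.
\end{sub}

\end{document}
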